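\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\def\N{{\mathbb N}} \def\C{{\mathbb C}} \def\Z{{\mathbb Z}}

\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\MCE}{\operatorname{MCE}}
\newcommand{\FCH}{\operatorname{FCH}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title[Aperiodicity and cofinality for product systems]
    {Aperiodicity and cofinality for product systems over submonoids of groups}
\author{Claude}
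\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define aperiodicity and cofinality for an arbitrary product
system $X$ of $C^*$-correspondences over a submonoid of a group
$G$. Both conditions refer only to finite products of vectors, and
for finitely aligned $k$-graphs they are the conditions of Lewin
and Sims. We prove that the reduced covariance algebra $\Oo_X$ is
simple if and only if $X$ is aperiodic and cofinal, provided that
$G$ lies in a class containing all FC-hypercentral groups and all
groups whose amenable subgroups are finitely generated and
virtually nilpotent. This covers free monoids, right-angled Artin
monoids, braid monoids and submonoids of hyperbolic groups, with no
hypothesis on $X$ or its coefficient algebra. Over every group, the
two conditions hold exactly when $\Oo_X$ is prime and has no
nontrivial gauge-invariant ideal. An appendix treats special cases
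and shows that the hypothesis on $G$ cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

Kumjian and Pask \cite{KP} introduced higher-rank graphs and their
$C^*$-algebras, and showed that two properties of a graph,
aperiodicity and cofinality, together imply that its algebra is
simple. The converse is due to Robertson and Sims \cite{RS} for
row-finite graphs with no sources, and the equivalence was extended
to finitely aligned graphs by Shotwell \cite{Sho} and by Lewin and
Sims \cite{LS}. The conditions of \cite{LS} mention only finite
paths. There a $k$-graph $\Lambda$ is aperiodic if any distinct
paths $\alpha,\beta$ with the same source admit a path $\tau$ for
which $\alpha\tau$ and $\beta\tau$ have no common extension. It is
cofinal if, for any vertices $v,w$, there is a finite exhaustive
set of paths with range $w$ whose sources all connect to $v$. By
\cite[Theorem~3.4]{LS}, the algebra of a finitely aligned $k$-graph
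is simple precisely when both conditions hold. In this paper we
prove a theorem of the same form in which the graph is replaced by
an arbitrary product system, and $\N^k$ by a monoid which need not
be commutative or Ore, and may generate a nonamenable group.

A product system \cite{Fow} over a monoid $P$ is a family
$(X_p)_{p\in P}$ of correspondences over a $C^*$-algebra $A$, with
a multiplication identifying $X_p\otimes_A X_q$ with $X_{pq}$. One
thinks of a vector in $X_p$ as a superposition of paths of degree
$p$. Every $k$-graph gives a product system over $\N^k$, as do
twisted and topological $k$-graphs. Building on work of Sims and
Yeend \cite{SY}, Sehnem \cite{Seh1} associated a covariance algebra
to every product system over a submonoid of a group. Its reduced
version, which we denote by $\Oo_X$, is the $C^*$-envelope of the
tensor algebra of $X$ \cite{Seh2}. For the product system of a
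finitely aligned $k$-graph it is $C^*(\Lambda)$.

Simplicity of $\Oo_X$ has been characterised in several special
situations. For $P=\N$ there is Schweizer's theorem \cite{Sch} on
full correspondences over unital algebras, and a recent theorem of
Mukohara and Suzuki \cite{MS} which assumes that $A$ is not stably
projectionless. For $P=\N^k$, twisted row-finite graphs and twisted
Deaconu--Renault groupoids are treated in \cite{KPS,ABS}. Over Ore
monoids, Albandik and Meyer \cite{AM} deal with systems arising
from topological correspondences, and Kwa\'sniewski and Szyma\'nski
\cite{KSz} give sufficient conditions. When $P$ is a group the
question includes that of simplicity of reduced crossed products.
Here the closest results are those of Olesen and Pedersen \cite{OP}
for abelian groups, and of Echterhoff \cite{Ech}, Geffen and Ursu
\cite{GU}, and Kennedy, Kroell and Sehnem \cite{KKS} for
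FC-hypercentral groups. The last two papers also characterise prime
crossed products by arbitrary groups, using injective envelopes.
For nonamenable groups, a minimal action of a $C^*$-simple group on
a unital algebra has simple reduced crossed product \cite{BKKO},
and minimal actions of countable groups on compact spaces are now
understood \cite{HK,BK}.

Our main result is Theorem~\ref{main}. It says that if $P$ is a
submonoid of a \emph{tame} group, then $\Oo_X$ is simple if and
only if $X$ is aperiodic and cofinal. We do not assume that $X$ is
compactly aligned, full or proper, that its left actions are
injective, or that $A$ is unital or separable. Tame groups include
the FC-hypercentral groups, and also the free, hyperbolic,
right-angled Artin and braid groups. For an arbitrary group the two
conditions are still necessary for simplicity, and the theorem
identifies what they mean: $\Oo_X$ is prime and has no nontrivial
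gauge-invariant ideal. They are not sufficient over every group,
and we do not characterise simplicity in that generality. But among
groups which are amenable, or whose amenable subgroups are finitely
generated, tameness is exactly the condition under which the
criterion holds for the group and all of its sections by amenable
kernels (Proposition~\ref{sharp}).

The proof has two main steps. The first produces a central
multiplier from a failure of aperiodicity. It adapts the classical
device of taking the vector of least norm in a convex set to a
Hilbert module. The second passes from primeness to simplicity. It
uses Hamana's equivariant injective envelope \cite{Ham} and
pseudo-expectations, as in \cite{KS,GU}, together with an
orthogonality argument familiar from the study of traces on
nilpotent and FC-hypercentral groups (see \cite{BO}). For
FC-hypercentral groups this second step is essentially
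Echterhoff's. Our contribution to it is the nonamenable case with
nonunital, noncommutative coefficients. Such coefficients arise
from a general product system even when $A$ is unital.

Section~\ref{prelim} recalls the construction of $\Oo_X$. In
Section~\ref{defs} we give our definitions, state the main theorem
and exhibit tame groups. Section~\ref{aper} relates aperiodicity to
the ideals of $\Oo_X$. Section~\ref{cof} does the same for
cofinality, and ends with the proof of the main theorem. In the
appendix we recover the theorem of Lewin and Sims, obtain a
combinatorial criterion for boundary quotients of semigroup
$C^*$-algebras, and examine the hypothesis on the group.

\section{Preliminaries}\label{prelim}

Throughout, $G$ is a discrete group with identity $e$, and $P$ is a
submonoid of $G$. Ideals are closed and two-sided. We write
$\Mm(B)$ for the multiplier algebra of a $C^*$-algebra $B$.

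\subsection{Product systems}

Let $A$ be a nonzero $C^*$-algebra. A \emph{product system} $X$
over $P$ consists of right Hilbert $A$-modules $X_p$, $p\in P$,
with nondegenerate left actions of $A$ by adjointable operators,
such that $X_e=A$, together with an associative multiplication
which extends the module actions and induces isomorphisms
$X_p\otimes_A X_q\cong X_{pq}$ of correspondences. We put $X_g=0$
for $g\in G\setminus P$. By a \emph{vector} we always mean an
element of a single $X_p$, and we call $p$ its degree. Vectors are
regarded as elements of the Fock module $\Ff=\bigoplus_p X_p$, so
vectors of different degrees have inner product zero.

For $\xi\in X_m$, the formula $t(\xi)\zeta=\xi\zeta$ defines an
adjointable operator on $\Ff$. Its adjoint vanishes on $X_p$ if
$p\notin mP$, and
\begin{equation}\label{adj}
t(\xi)^*t(\zeta)=t\big(t(\xi)^*\zeta\big)
\quad\text{if $\zeta\in X_p$ and $p\in mP$.}
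\end{equation}
We give $t(\xi)$ degree $m$ and $t(\xi)^*$ degree $m^{-1}$. A
\emph{word} is a finite product of such operators, and its degree
is the product of their degrees. Induction using~\eqref{adj} gives
\begin{equation}\label{nonzero}
y\,t(\zeta)=t(y\zeta)
\quad\text{if $y$ is a word, $\zeta$ is a vector and $y\zeta\ne0$.}
\end{equation}
Let $\Tt_g$ be the closed span of the words of degree $g$. An
element $y\in\Tt_g$ maps each $X_p$ into $X_{gp}$, so $\|y\|$ is
the supremum of $\|y\zeta\|$ over unit vectors $\zeta$.

\subsection{The algebra $\Oo_X$}

We recall the construction of \cite[Section~3]{Seh1}. Let
$F\subseteq G$ be finite. Call $\zeta\in X_p$ \emph{$F$-decided}
if, for each $g\in F$, either $p\in gP$, or $\zeta X_q=0$ for all
$q\in P$ such that $pq\in gP$. The $F$-decided vectors span a
submodule of $\Ff$ whose closure we denote by $\Ff^F$; this is the
module $\mathcal{E}_F$ of \cite{Seh1}. It decreases as $F$
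increases, and $\Tt_g\Ff^F\subseteq\Ff^{gF}$. Let $B_g$ be the
quotient of $\Tt_g$ by the null space of the seminorm
\begin{equation}\label{norm}
y\mapsto\inf_F\big\|y|_{\Ff^F}\big\|,
\end{equation}
and write $q:\Tt_g\to B_g$ for the quotient map. With the norms
given by~\eqref{norm}, the $B_g$ form a Fell bundle over $G$. Its
reduced cross-sectional algebra is $\Oo_X$. If $G$ is amenable this
is the covariance algebra $A\times_X P$. The map $j=q\circ t$ is
isometric on every $X_p$ \cite[Theorem~3.10]{Seh1}.

From now on we write $B=\Oo_X$ and $D=B_e$. An approximate unit for
$j(A)$, or for $D$, is an approximate unit for $B$. Elements of the
$B_g$ are called \emph{homogeneous}. There are contractive
projections $E_g:B\to B_g$, and $E=E_e$ is a faithful conditional
expectation; see \cite{Exel}. We use the norms
\[
\|b\|_2=\|E(b^*b)\|^{1/2}\quad\text{and}\quad
\|b\|_\infty=\sup_g\|E_g(b)\|.
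\]
Since $E(b^*b)=\sum_gE_g(b)^*E_g(b)$, we have
$\|b\|_\infty\le\|b\|_2\le\|b\|$. We call $B$ \emph{gauge-simple}
if every nonzero element of $D$ generates $B$ as an ideal. This
says that $0$ and $B$ are the only ideals invariant under $E$.

The next lemma lets us replace elements of $B$ by vectors.

\begin{lemma}\label{vectors}
Let $y_i\in B_{g_i}$ for $0\le i\le n$, and let $\eps>0$. There are
$p\in P$, $\zeta\in X_p$ with $\|\zeta\|\le1$, and
$\tau_i\in X_{g_ip}$, such that
\[
\|y_0j(\zeta)\|\ge\|y_0\|-\eps\quad\text{and}\quad
\|y_ij(\zeta)-j(\tau_i)\|\le\eps\ \text{ for } 0\le i\le n.
\]
\end{lemma}
\begin{proof}
We claim that for each word $y$ there is a finite $F$ such that
$y\,t(\zeta)=t(y\zeta)$ for all $F$-decided $\zeta$. This is clear
for $y=t(\xi)$. For $y=t(\xi)^*$ with $\xi\in X_m$, take $F=\{m\}$.
If the degree of $\zeta$ lies in $mP$, use~\eqref{adj}. Otherwise
both sides vanish, because each product $\zeta\tau$ is zero or has
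degree outside $mP$. Finally, if $F$ and $F'$ work for $y$ and
$y'$, and $y'$ has degree $g$, then $F'\cup g^{-1}F$ works for
$yy'$. This proves the claim.

Choose finite sums $w_i$ of words of degree $g_i$ with
$\|y_i-q(w_i)\|\le\eps/3$, and choose one $F$ which works for all
the words involved. By~\eqref{norm} there is an $F$-decided $\zeta$
with $\|\zeta\|\le1$ and $\|w_0\zeta\|\ge\|q(w_0)\|-\eps/3$. Put
$\tau_i=w_i\zeta$. Then $q(w_i)j(\zeta)=j(\tau_i)$, and both
estimates follow.
\end{proof}

Apply the lemma to $y_0=E_g(b)$ and pair the result with
$\tau_0/\|\tau_0\|$. This shows that for every $b\in B$,
\begin{equation}\label{sup}
\|b\|_\infty=\sup\big\{\|E(j(\zeta')^*b\,j(\zeta))\|:
\zeta,\zeta'\text{ are vectors of norm at most }1\big\}.
\end{equation}

\subsection{Columns}

A \emph{column} is a finite family $x=(x_i)$ of homogeneous
elements of $B$. We allow entries of degree $e$ to lie in $D+\C1$.
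For $b\in\Mm(B)$ put
\[
\Phi_x(b)=\sum_i x_i^*bx_i,\qquad \|x\|=\|\Phi_x(1)\|^{1/2}.
\]
The product of columns $x$ and $y$ is $xy=(x_iy_l)_{i,l}$, so that
$\Phi_{xy}=\Phi_y\circ\Phi_x$. The map $\Phi_x$ is completely
positive and commutes with $E$. The Schwarz inequality therefore
gives
\begin{equation}\label{schwarz}
\|\Phi_x(b)\|_2\le\|x\|^2\,\|b\|_2\quad\text{for }b\in B.
\end{equation}
We will often use that if $a\ge0$, $s\ge0$, and the entries of $x$
lie in $(a-s)_+B$, then $\Phi_x(a)\ge s\,\Phi_x(1)$.

A finite family $\tau=(\tau_i)$ of vectors, whose degrees may
differ, determines a column $j(\tau)$. We write
$\|\tau\|=\|\sum_i\langle\tau_i,\tau_i\rangle\|^{1/2}=\|j(\tau)\|$,
and $\xi\tau=(\xi\tau_i)$ for a vector $\xi$.

\section{The two conditions and the main theorem}\label{defs}

We now define aperiodicity and cofinality of a product system.
Neither definition mentions the algebra $\Oo_X$.

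\begin{defn}\label{defap}
A product system $X$ is \emph{aperiodic} if for all distinct
$m,n\in P$, all $\xi\in X_m$ and $\eta\in X_n$, and all $\eps>0$,
there is a finite family $\tau=(\tau_i)$ of vectors such that
$\|\tau\|\le1$, $\|\xi\tau\|\ge(1-\eps)\|\xi\|$, and
\begin{equation}\label{ap}
\Big\|\sum_i\langle\xi\tau_i\zeta',\eta\tau_i\zeta\rangle\Big\|
\le\eps\,\|\zeta\|\,\|\zeta'\|
\quad\text{for all vectors }\zeta,\zeta'.
\end{equation}
\end{defn}

\begin{remark}\label{remap}
For paths and a single $\tau$, vanishing of the left side
of~\eqref{ap} says that $\xi\tau$ and $\eta\tau$ have no common
extension. Families are needed in general. For instance, an
irrational rotation algebra comes from a product system with
one-dimensional fibres, and there the sum can be made small only by
cancellation. By~\eqref{sup}, condition~\eqref{ap} is equivalent to
$\|\Phi_{j(\tau)}(j(\xi)^*j(\eta))\|_\infty\le\eps$.
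\end{remark}

\begin{defn}\label{defcof}
A product system $X$ is \emph{cofinal} if for all nonzero
$v,w\in A$ there is a finite set $W$ of words with the following
property. For every vector $\mu$ with $\|\mu\|\le1\le\|w\mu\|$,
there are $y\in W$ and a vector $\zeta$ such that
$\|\zeta\|\le1\le\|v\,y(\mu\zeta)\|$.
\end{defn}

Thus every path with range $w$ can be extended, and then moved by
one of finitely many words, so as to have range $v$.

To describe the groups we allow, recall that the \emph{upper
FC-series} $(R_\beta)$ of a group $R$ is defined as follows:
$R_0=\{e\}$; the group $R_{\beta+1}/R_\beta$ consists of the
elements of $R/R_\beta$ with finite conjugacy class; and one takes
unions at limit ordinals. The union $\FCH(R)$ of the series is the
\emph{FC-hypercentre}, and $R$ is \emph{FC-hypercentral} if
$\FCH(R)=R$.

\begin{defn}\label{deftame}
A group $G$ is \emph{tame} if it has a conjugation-invariant family
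$\Aa$ of subgroups such that
\begin{enumerate}
\item[(T1)] among the members of $\Aa$ which contain a given
    amenable subgroup $L$ there is a smallest one, called the
    \emph{hull} of $L$;
\item[(T2)] $\Aa$ has no infinite strictly increasing chain; and
\item[(T3)] each $H\in\Aa$ lies in the FC-hypercentre of its
    normaliser $N_G(H)$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{main}
Let $X$ be a product system over a submonoid of a group $G$.
\begin{enumerate}
\item If $G$ is tame, then $\Oo_X$ is simple if and only if $X$ is
    aperiodic and cofinal.
\item For arbitrary $G$, the algebra $\Oo_X$ is prime and
    gauge-simple if and only if $X$ is aperiodic and cofinal.
\end{enumerate}
\end{theorem}

Sections \ref{aper} and~\ref{cof} contain the proof. First we check
that tame groups are plentiful.

\begin{prop}\label{examples}
A group $G$ is tame if it is FC-hypercentral, or if all its
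amenable subgroups are finitely generated and virtually nilpotent.
\end{prop}
\begin{proof}
In the first case take $\Aa=\{G\}$. In the second let $\Aa$ consist
of all amenable subgroups. Then (T1) is trivial, and (T2) holds
because the union of a chain in $\Aa$ is amenable, hence finitely
generated.

For (T3), fix $H\in\Aa$ and let $R=N_G(H)$. It suffices to find a
finite $R$-invariant series in $H$ such that $R$ acts with finite
orbits on each factor. The group $H$ has a finite series of
characteristic subgroups whose factors are finite or free abelian
of finite rank. We refine it at each factor $Y\cong\Z^d$.

For $r\in R$ the group $\langle H,r\rangle$ is amenable, and so is
virtually nilpotent. Hence a power of $r$ acts unipotently on $Y$,
and the eigenvalues of $r$ on $Y$ are roots of unity. Let $R'$ be
the kernel of the action of $R$ on $Y/3Y$. If $\theta$ is an
eigenvalue of $r\in R'$, then $(\theta-1)/3$ is an algebraic
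integer all of whose conjugates have modulus less than $1$. So
$\theta=1$. By Kolchin's theorem, every product of $d$ operators
$r-1$ with $r\in R'$ annihilates $Y$. Let $Y_i\subseteq Y$ be the
subgroup annihilated by all products of $i$ such operators. The
$Y_i$ form a finite $R$-invariant series, and the finite-index
subgroup $R'$ acts trivially on its factors.
\end{proof}

The first case covers abelian and virtually nilpotent groups. The
second covers free groups, hyperbolic groups, right-angled Artin
groups and braid groups, since their amenable subgroups are
finitely generated and virtually abelian. It also covers finite
direct products of these groups. There are further examples. A free
product of arbitrary torsion-free abelian groups is tame: by the
Kurosh subgroup theorem we may take $\Aa$ to consist of $\{e\}$ and
the maximal abelian subgroups.

\section{Aperiodicity and ideals}\label{aper}

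In this section we determine what aperiodicity says about $B=\Oo_X$
once gauge-invariant ideals have been excluded.

\begin{theorem}\label{thmap}
Suppose that $B$ is gauge-simple. The following are equivalent:
\begin{enumerate}
\item $X$ is aperiodic;
\item every central multiplier of $B$ is a scalar;
\item $B$ is prime.
\end{enumerate}
If $G$ is tame, they are also equivalent to:
\begin{enumerate}
\item[(4)] $B$ is simple.
\end{enumerate}
\end{theorem}

The implication $(4)\Rightarrow(3)$ is trivial. So is
$(3)\Rightarrow(2)$: if the centre of the multiplier algebra of a
$C^*$-algebra is not $\C1$, then it contains two nonzero orthogonal
positive elements, and these determine orthogonal ideals. We prove
$(1)\Rightarrow(2)$ first. We then establish an averaging lemma
which gives $(2)\Rightarrow(1)$ and $(2)\Rightarrow(3)$. The
implication $(3)\Rightarrow(4)$ is proved in
Subsection~\ref{primesimple}.

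Both directions involve families $(c_g)_{g\in G}$ in $\Mm(B)$ such
that
\begin{equation}\label{central}
c_gB_h\subseteq B_{gh},\qquad c_g^*=c_{g^{-1}},\qquad
c_gy=yc_{h^{-1}gh}\ \text{ for }y\in B_h.
\end{equation}
For such a family we also have $|c_g|\,y=y\,|c_{h^{-1}gh}|$ for
$y\in B_h$. In particular $c_g$ and $|c_g|$ commute with $D$.

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{thmap}]
Suppose that $X$ is aperiodic and that $c$ is a non-scalar central
multiplier. We may assume that $c=c^*$ and $\|c\|\le1$. Let $c_g$
be the strict limit of $E_g(cu_\lambda)$, where $(u_\lambda)$ is an
approximate unit for $D$. Then $c_gy=E_{gh}(cy)$ and
$yc_g=E_{hg}(yc)$ for $y\in B_h$, so~\eqref{central} holds. Since
$\sum_gd^*|c_g|^2d=E(d^*c^2d)$ for $d\in D$, every finite sum
$\sum|c_g|^2$ is at most $1$.

Some $c_g$ with $g\ne e$ is nonzero. For otherwise
$cD\subseteq D$. We could then choose continuous functions with
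$f_1f_2=0$ and $f_1(c),f_2(c)\ne0$, and a nonzero element of
$f_1(c)D\subseteq D$ would generate an ideal annihilated by
$f_2(c)$. Fix such a $g$, and put $\kappa=\|c_g\|/2$.

Let $x$ be a column with $x_i\in B_{h_i}$. For $k\in G$, let $a_k$
be the sum of those $x_i^*x_i$ for which $h_i^{-1}gh_i=k$.
By~\eqref{central},
\[
\Phi_x(c_g)=\sum_ka_kc_k\quad\text{and}\quad
\Phi_x(|c_g|^3)=\sum_ka_k|c_k|^3.
\]
Now $a_k|c_k|$ is positive, commutes with $|c_k|$, and has norm
$\|a_kc_k\|\le\|\Phi_x(c_g)\|_\infty$. Since $\sum|c_k|^2\le1$, we
deduce that
\begin{equation}\label{rigid}
\|\Phi_x(|c_g|^3)\|\le\|\Phi_x(c_g)\|_\infty.
\end{equation}

Choose $y\in(|c_g|-\kappa)_+D$ of norm $1$, and let $0<\eps<1/4$.
Apply Lemma~\ref{vectors} to $y$ and $c_gy$. We obtain
$\zeta\in X_p$, $\xi\in X_p$ and $\eta\in X_{gp}$ such that
$z=yj(\zeta)$ satisfies
\[
1-\eps\le\|z\|\le1,\qquad\|z-j(\xi)\|\le\eps,\qquad
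\|c_gz-j(\eta)\|\le\eps.
\]
As $\|c_gz\|\ge\kappa\|z\|$, we have $\eta\ne0$ for small $\eps$,
and so $gp\in P$. Let $\tau$ be the family which
Definition~\ref{defap} provides for $\xi$, $\eta$ and $\eps$, and
let $x=(zj(\tau_i))$. Then $\|x\|\ge\|\xi\tau\|-\eps\ge1-4\eps$,
and hence $\|\Phi_x(|c_g|^3)\|\ge\kappa^3(1-4\eps)^2$. On the other
hand $\|z^*c_gz-j(\xi)^*j(\eta)\|\le3\eps$, so Remark~\ref{remap}
gives $\|\Phi_x(c_g)\|_\infty\le4\eps$. For small $\eps$ this
contradicts~\eqref{rigid}.
\end{proof}

\subsection{Averaging}

Gauge-simplicity allows us to move a positive element of $D$ onto
any other without increasing norms.

\begin{lemma}\label{spread}
Suppose that $B$ is gauge-simple. Let $a,d\in D$ be positive with
$\|d\|\le\|a\|$, and let $\eps>0$. There is a column $y$ with
$\|y\|\le1$ and $\|\Phi_y(a)-d\|\le\eps$.
\end{lemma}
\begin{proof}
We may assume that $\|a\|=1$. Fix $0<\delta<1$, and let
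$f=(a-(1-\delta))_+$. Since $f^2$ generates $B$ as an ideal,
applying $E$ shows that the sets $B_h^*f^2B_h$ span a dense
subspace of $D$. Choose $w=\sum_iz_i^*f^2z_i'$ within $\delta$ of
$d^{1/2}$, where $z_i$ and $z_i'$ are homogeneous of the same
degree. Put $u=\sum_iz_i^*f^2z_i$. Then $ww^*$ is dominated by a
multiple of $u$, so $u(u+s)^{-1}w\to w$ as $s\downarrow0$. Let
\[
y_i=fz_i(u+s)^{-1/2}d^{1/2}.
\]
Then $\Phi_y(1)=d^{1/2}u(u+s)^{-1}d^{1/2}$. This is at most $d$,
and lies within $2\delta$ of $d$ when $s$ is small. Moreover
$(1-\delta)\Phi_y(1)\le\Phi_y(a)\le\Phi_y(1)$. So
$\|\Phi_y(a)-d\|\le3\delta$.
\end{proof}

\begin{lemma}\label{average}
Suppose that $B$ is gauge-simple and that its central multipliers
are scalars. Let $b\in B$ satisfy $E(b)=0$, let $f\in D$ be
nonzero, and let $\eps>0$. There is a column $x$ with entries in
$fB$ such that $\|x\|=1$ and $\|\Phi_x(b)\|_2\le\eps$.
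\end{lemma}
\begin{proof}
It suffices to treat self-adjoint $b$. Indeed, suppose that
$b=b_1+ib_2$ with $b_1,b_2$ self-adjoint. Choose $x$ for $b_1$ and
$f$, and then choose $y$ for $\Phi_x(b_2)$ and
$(\Phi_x(1)-\frac12)_+$. Then $\|xy\|^2\ge\frac12$, and
by~\eqref{schwarz} the column $xy/\|xy\|$ works for $b$ with
$4\eps$ in place of $\eps$.

So assume that $b=b^*$. Let $\mathcal X$ be the set of columns with
entries in $fB$, and put
\[
r=\inf\{\|\Phi_x(b)\|_2:x\in\mathcal X,\ \|x\|=1\}.
\]
We suppose that $r>0$ and construct a non-scalar central
multiplier. For $\delta>0$ let
\[
\Gamma_\delta=\big\{(\Phi_x(1),\Phi_x(b)):x\in\mathcal X,\
\|x\|\le1,\ \|\Phi_x(b)\|_2\le r+\delta\big\}.
\]
This set is convex, because columns can be rescaled and
concatenated. By~\eqref{schwarz}, it is invariant under applying
$\Phi_y$ to both coordinates when $\|y\|\le1$.

\textbf{Step 1.} We claim that each $(u,c)\in\Gamma_\delta$
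satisfies
\begin{equation}\label{twosided}
r^2(2u-1)\le E(c^2)\le(r+\delta)^2\quad\text{in }\Mm(D).
\end{equation}
The second inequality is immediate. For the first, let $\omega$ be
a pure state of $D$. By excision \cite[Proposition~2.2]{AAP} there
is a net of positive norm-one elements $z_\nu\in D$ such that
$\|z_\nu dz_\nu\|\to\omega(d)$ for every positive $d\in D$. If
$(u,c)$ comes from the column $x$, then the definition of $r$
applied to $xz_\nu$ gives
\[
r\|z_\nu uz_\nu\|\le\|z_\nu cz_\nu\|_2
\le\|z_\nu E(c^2)z_\nu\|^{1/2}.
\]
Hence $\omega(E(c^2))\ge r^2\omega(u)^2\ge r^2(2\omega(u)-1)$. Pure
states of $D$ detect positivity in $\Mm(D)$, so the claim follows.

Now let $(u,c),(u',c')\in\Gamma_\delta$, and apply~\eqref{twosided}
to these points and to their midpoint. The parallelogram law yields
\begin{equation}\label{parallel}
E\big((c-c')^2\big)\le4\big((r+\delta)^2-r^2\big)+4r^2(2-u-u').
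\end{equation}

\textbf{Step 2.} Each $\Gamma_\delta$ contains a pair $(u,c)$ with
$\|u\|=1$. By Lemma~\ref{spread} we can move $u$ as close as we
like to any member of an approximate unit of $D$. So there is a net
$(u_\lambda,b_\lambda)\in\Gamma_{\delta_\lambda}$ with
$\delta_\lambda\to0$ and $u_\lambda\to1$ strictly.
By~\eqref{parallel}, for each $d\in D$ the net $(b_\lambda d)$ is
Cauchy for $\|\cdot\|_2$.

The $b_\lambda$ are self-adjoint and have norm at most $\|b\|$. It
follows that for each $g$ the net $E_g(b_\lambda)$ converges
strictly to some $c_g\in\Mm(B)$, and that $c_e=0$,
$c_g^*=c_{g^{-1}}$ and $c_gB_h\subseteq B_{gh}$. The limit of
$(b_\lambda d)$ in the Hilbert $D$-module $\bigoplus_gB_g$ is
$(c_gd)_g$. So~\eqref{twosided} gives
\begin{equation}\label{total}
\sum_gd^*|c_g|^2d=\lim_\lambda d^*E(b_\lambda^2)d=r^2d^*d,
\end{equation}
where the sum converges in norm.

\textbf{Step 3.} We verify the last relation in~\eqref{central}.
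Let $y\in B_h$ with $\|y\|\le1$, and let $\Phi$ be the unital map
given by the column $(y,y')$, where $y'=(1-y^*y)^{1/2}$. Then
$(\Phi(u_\lambda),\Phi(b_\lambda))\in\Gamma_{\delta_\lambda}$ and
$\Phi(u_\lambda)\to1$ strictly. So by~\eqref{parallel},
$k_\lambda=\Phi(b_\lambda)-b_\lambda$ satisfies
$\|k_\lambda d\|_2\to0$ for $d\in D$. Expanding the left side below
shows that
\[
\sum_{w\in\{y,y'\}}(b_\lambda w-wb_\lambda)^*
(b_\lambda w-wb_\lambda)
=\Phi(b_\lambda^2)-b_\lambda^2-k_\lambda b_\lambda
-b_\lambda k_\lambda.
\]
Apply $d^*E(\cdot)d$ to both sides. The first term on the right
becomes at most $(r+\delta_\lambda)^2d^*d$, the second tends to
$-r^2d^*d$, and the last two tend to $0$. Thus
$\|(b_\lambda y-yb_\lambda)d\|_2\to0$. Taking components of degree
$gh$, we obtain $c_gy=yc_{h^{-1}gh}$.

\textbf{Step 4.} By~\eqref{total} and the identity
$c_g^*=c_{g^{-1}}$, all finite sums $\sum c_g^*c_g$ and
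$\sum c_gc_g^*$ are at most $r^2$. For finite $F\subseteq G$ and
$d\in D$, the Cauchy--Schwarz inequality gives
\[
\Big\|\sum_{g\in F}c_g|c_g|\,d\Big\|
\le r\,\Big\|\sum_{g\in F}d^*|c_g|^2d\Big\|^{1/2}.
\]
So the partial sums of $\sum_gc_g|c_g|$ are bounded. They commute
with $D$, and by~\eqref{total} they converge strictly to some
$v\in\Mm(B)$. By~\eqref{central}, $v$ commutes with every $B_h$.
Finally $E_g(vd)=c_g|c_g|d$. This is zero for $g=e$, and
by~\eqref{total} it is nonzero for some $g$ and $d$. So $v$ is not
a scalar.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem~\ref{thmap}]
Let $\xi$ and $\eta$ be vectors of different degrees, and let
$0<\eps<1/2$. We may assume that $\|\xi\|=1$. Put
$a=j(\xi)^*j(\xi)$ and $b=j(\xi)^*j(\eta)$. Lemma~\ref{average},
with $f=(a-(1-\eps))_+$, gives a column $x$ with $\|x\|=1$,
$\|\Phi_x(a)\|\ge1-\eps$ and $\|\Phi_x(b)\|_2\le\eps$. Apply
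Lemma~\ref{vectors}, with a small tolerance, to $\Phi_x(a)^{1/2}$
and the entries of $x$. We obtain $\zeta$ with $\|\zeta\|\le1$ such
that $x'=(x_ij(\zeta))$ satisfies $\|\Phi_{x'}(a)\|>1-2\eps$, and a
family $\tau$ of vectors such that $j(\tau)$ is as close to $x'$ as
we wish. We have $\|x'\|\le1$ and $\|\Phi_{x'}(b)\|_2\le\eps$. So
after rescaling $\tau$ slightly we have $\|\tau\|\le1$,
$\|\xi\tau\|^2\ge1-3\eps$ and
$\|\Phi_{j(\tau)}(b)\|_\infty\le2\eps$. By Remark~\ref{remap}, $X$
is aperiodic.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem~\ref{thmap}]
Let $J_1$ and $J_2$ be nonzero ideals. Choose positive $b_i\in J_i$
such that $a_i=E(b_i)$ has norm $1$, and let $\eps>0$.
Lemma~\ref{average} gives a column $x$ with $\|x\|=1$,
$\|\Phi_x(a_1)\|\ge\frac12$ and $\|\Phi_x(b_1-a_1)\|_2\le\eps$.
Lemma~\ref{spread} gives a column $y$ with $\|y\|\le1$ and
$\|\Phi_{xy}(a_1)-\frac12a_2\|\le\eps$. Then
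$b=\Phi_{xy}(b_1)\in J_1$ satisfies $\|b-\frac12a_2\|_2\le2\eps$.
Hence $\|E(b_2b)-\frac12a_2^2\|\le2\eps\|b_2\|$. For small $\eps$
it follows that $b_2b\ne0$, and so $J_2J_1\ne0$.
\end{proof}

\subsection{From primeness to simplicity}\label{primesimple}

We will deduce $(3)\Rightarrow(4)$ from the following result about
crossed products.

\begin{prop}\label{crossed}
Let a tame group $G$ act on a $C^*$-algebra $C$ which has no
nontrivial invariant ideal. If $C\rtimes_rG$ is prime, then it is
simple.
\end{prop}

Let $C_1$ be $C$ if $C$ is unital, and its unitisation otherwise.
By \cite{Ham} there is a unital $C^*$-algebra $M\supseteq C_1$, the
\emph{$G$-injective envelope}, carrying an action $\alpha$ of $G$
which extends the given one and has two properties. First, every
equivariant unital completely positive (ucp) map into $M$ extends
to any larger $G$-operator system. Second, the identity is the only
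equivariant ucp map $M\to M$ which fixes $C_1$ pointwise. We refer
to these as injectivity and rigidity.

Write $C(Z)$ for the centre of $M$. Let $\lambda_g$ be the
canonical unitaries in $M\rtimes_rG$, and let $G$ act on this
algebra by $\Ad\lambda$. Until the end of the proof of the
proposition, $E$ denotes the canonical faithful expectation onto
$M$. The following facts are known (see \cite{Ham,KS,GU}), and we
include their short proofs.

\begin{lemma}\label{envelope}
The stabiliser $G_z$ of each $z\in Z$ is amenable. If $C\rtimes_rG$
is prime, then so is $M\rtimes_rG$.
\end{lemma}
\begin{proof}
The map $x\mapsto(\alpha_{g^{-1}}(x))_g$ embeds $M$ equivariantly
in $\ell^\infty(G,M)$, on which $G$ acts by translation. By
injectivity it has an equivariant ucp left inverse, which is an
$M$-bimodule map. This left inverse sends $\ell^\infty(G)$ into
$C(Z)$. Evaluating at $z$ gives a $G_z$-invariant mean on $G$, so
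$G_z$ is amenable.

Since $E$ is faithful and $C$ is essential in $C_1$, the ideal
$C\rtimes_rG$ is essential in $C_1\rtimes_rG$. So the latter is
prime, and it suffices to show that an ideal $I$ of $M\rtimes_rG$
with $I\cap(C_1\rtimes_rG)=0$ is zero. By injectivity, the
restriction of $E$ to $C_1\rtimes_rG$ extends to an equivariant ucp
map $M\rtimes_rG\to M$ which vanishes on $I$. By rigidity this map
fixes $M$, so it is an $M$-bimodule map. It kills each $\lambda_g$
with $g\ne e$, and therefore equals $E$. Hence $I=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{crossed}]
Suppose that $J$ is a nonzero proper ideal of $C\rtimes_rG$. We
construct an ideal of $M\rtimes_rG$ which has a non-scalar central
multiplier. Nonzero ideals of prime algebras are prime, so this
will contradict Lemma~\ref{envelope}.

\textbf{Step 1.} The intersection $J\cap C_1$ is a proper invariant
ideal of $C$, so it is zero. Thus $C_1$ embeds in
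$(C_1\rtimes_rG)/J$. Using injectivity twice, we obtain an
equivariant ucp map $\Psi:M\rtimes_rG\to M$ which fixes $C_1$ and
vanishes on $J$. By rigidity $\Psi$ fixes $M$, and so it is an
$M$-bimodule map. Put $m_g=\Psi(\lambda_g)$. Since $\Psi\ne E$,
some $m_g$ with $g\ne e$ is nonzero. We have
\begin{equation}\label{mg}
m_gx=\alpha_g(x)m_g\ \text{ for }x\in M,\qquad
\alpha_h(m_g)=m_{hgh^{-1}}.
\end{equation}
It follows that $m_g^*\lambda_g$ commutes with $M$, and that
$m_g^*m_g$ and $m_gm_g^*$ are central. Let
$\chi_g=m_g^*m_g\in C(Z)$. Then $\chi_{hgh^{-1}}(hz)=\chi_g(z)$.
Taking $x\in C(Z)$ in~\eqref{mg} shows that $gz=z$ whenever
$\chi_g(z)\ne0$.

We need one estimate. Let $z\in Z$, and let $N$ be a subgroup of
$G$ such that $\chi_k(z)=0$ for all $k\in N\setminus\{e\}$. We
claim that
\begin{equation}\label{bessel}
\sum_{k\in gN}\chi_k(z)\le1\quad\text{for every }g\in G.
\end{equation}
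Let $T\subseteq gN$ be finite, and put
$b=\sum_{k\in T}\lambda_km_k^*$. Then
\[
\Psi(b)=\sum_{k\in T}m_km_k^*,\qquad
\Psi(b^*b)=\sum_{k,l\in T}m_k\,m_{k^{-1}l}\,m_l^*.
\]
Pass to the quotient of $M$ by the ideal generated by
$C_0(Z\setminus\{z\})$. There $m_k^*m_k$ and $m_km_k^*$ become
positive scalars of the same norm, so both become $\chi_k(z)$. In
particular $m_{k^{-1}l}$ becomes $0$ for $k\ne l$. So $\Psi(b)$ and
$\Psi(b^*b)$ both become $s=\sum_{k\in T}\chi_k(z)$. The Schwarz
inequality gives $s^2\le s$, which proves~\eqref{bessel}.

\textbf{Step 2.} For $z\in Z$, let $L_z$ be the subgroup generated
by those $g$ with $\chi_g(z)\ne0$. It lies in $G_z$, so it is
amenable. Let $H_z\in\Aa$ be its hull. Then $H_{hz}=hH_zh^{-1}$.
The set $Z_0=\{z:L_z\ne\{e\}\}$ is nonempty, open and invariant. By
(T2) we may choose a maximal member $H$ of $\{H_z:z\in Z_0\}$. Put
\[
V=\{z\in Z_0:H_z=H\},\qquad R=N_G(H).
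\]
Then $hV=V$ for $h\in R$, and $hV\cap V=\emptyset$ for $h\notin R$.

The set $V$ is open. To see this, fix $z\in V$. By (T2) there are
finitely many elements $g$ with $\chi_g(z)\ne0$ which generate a
subgroup $L$ with hull $H$. For $z'$ near $z$ we have $z'\in Z_0$
and $L\subseteq L_{z'}$. So $H\subseteq H_{z'}$, and equality holds
because $H$ is maximal.

Let $(R_\beta)$ be the upper FC-series of $R$. By (T3) it exhausts
$H$. So there is a least ordinal $\beta$ such that $\chi_g|_V\ne0$
for some $g\in R_{\beta+1}\setminus\{e\}$. Then $\chi_k|_V=0$ for
all $k\in R_\beta\setminus\{e\}$. The conjugacy class $K$ of $g$ in
$R$ lies in a finite number $n$ of cosets of $R_\beta$.
So~\eqref{bessel} gives
\[
\sum_{k\in K}\chi_k(z)\le n\quad\text{for all }z\in V.
\]

\textbf{Step 3.} Choose $\delta>0$ less than the supremum of
$\chi_g$ on $V$. For $z\in V$ let
$S_z=\{k\in K:\chi_k(z)>\delta\}$. These sets do not contain $e$,
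have at most $n/\delta$ elements, and are not all empty. We have
$S_{hz}=hS_zh^{-1}$ for $h\in R$, and we use this formula to extend
the definition to the open invariant set $GV$. Each $z\in GV$ has a
neighbourhood on which $S_{z'}\supseteq S_z$. Hence the set
$\Omega\subseteq GV$ on which $|S_z|$ takes its largest value is
open and invariant, and $z\mapsto S_z$ is locally constant on
$\Omega$.

Let $I$ be the invariant ideal of $M$ generated by $C_0(\Omega)$.
For each value $S$ taken on $\Omega$, let $p_S\in\Mm(I)$ be the
characteristic function of $\Omega_S=\{z\in\Omega:S_z=S\}$. These
are orthogonal central projections of $\Mm(I)$ with strict sum $1$.
Each $k\in S$ fixes $\Omega_S$ pointwise, so $\lambda_k$ commutes
with $p_S$. Thus the elements
\[
c_S=p_S\sum_{k\in S}m_k^*\lambda_k\in\Mm(I\rtimes_rG)
\]
satisfy $c_S=p_Sc_Sp_S$. They are uniformly bounded, so
$c=\sum_Sc_S$ converges strictly. Each $c_S$ commutes with $I$, and
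$\lambda_hc_S\lambda_h^*=c_{hSh^{-1}}$ by~\eqref{mg}. Hence $c$ is
a central multiplier of $I\rtimes_rG$. For nonzero
$f\in C_0(\Omega_S)$, the element
$fc=\sum_{k\in S}fm_k^*\lambda_k$ is nonzero and has expectation
zero. So $c$ is not a scalar.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(4)$ in Theorem~\ref{thmap}]
Let $e_{g,h}$ be the matrix units of $\Kk=\Kk(\ell^2(G))$, and let
$\rho$ be the right regular representation. Then $\Ad(1\otimes\rho)$
is an action of $G$ on
\[
C=\clsp\{b\otimes e_{g,h}:g,h\in G,\ b\in B_{gh^{-1}}\}
\subseteq B\otimes\Kk.
\]
Since $B$ is the reduced algebra of its Fell bundle, Katayama
duality \cite{Kat} (see also \cite{Exel}) gives an isomorphism
$C\rtimes_rG\cong B\otimes\Kk$ which is the identity on $C$.

Let $I$ be a nonzero invariant ideal of $C$. Compressing a nonzero
positive element of $I$ to a suitable diagonal entry, we find that
$I$ contains some $d\otimes e_{g,g}$ with $0\ne d\in D$. As $B$ is
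gauge-simple, this element generates $B\otimes\Kk$. So
$I\rtimes_rG=C\rtimes_rG$, and hence $I=C$.
Proposition~\ref{crossed} now shows that if $B$ is prime, then
$B\otimes\Kk$ is simple, and therefore so is $B$.
\end{proof}

\section{Cofinality and ideals}\label{cof}

It remains to match cofinality with gauge-simplicity. This holds
over every group.

\begin{theorem}\label{thmcof}
The following are equivalent:
\begin{enumerate}
\item $X$ is cofinal;
\item every nonzero element of $j(A)$ generates $B$ as an ideal;
\item $B$ is gauge-simple.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$: Let $I$ be the ideal generated by $j(v)$,
where $v\ne0$. Suppose that $I\ne B$. Then $j(A)\not\subseteq I$,
so there is $w\in A$ such that $j(w)$ has norm $4$ in $B/I$. Let
$W$ be the set of words which Definition~\ref{defcof} provides for
$v$ and $w$. Put
\[
h=\sum_{y\in W}q(y)^*j(v^*v)q(y)\in I\cap D,\qquad k=(1+h)^{-1/2}.
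\]
Then $k-1\in I\cap D$, so $\|j(w)k\|\ge4$. Also $\|h^{1/2}k\|\le1$.
Apply Lemma~\ref{vectors} to $j(w)k$ and $k-1$. We obtain $\zeta_0$
with $\|\zeta_0\|\le1$ and $\|j(w)kj(\zeta_0)\|\ge3$, and a vector
$\mu$ such that $j(\mu)$ is as close as we wish to
$\frac12kj(\zeta_0)$. We may therefore arrange that
\[
\|\mu\|\le1\le\|w\mu\|\quad\text{and}\quad\|h^{1/2}j(\mu)\|<1.
\]
By the choice of $W$ there are $y\in W$ and $\zeta$ with
$\|\zeta\|\le1\le\|v\,y(\mu\zeta)\|$. Since $y(\mu\zeta)\ne0$, we
can use~\eqref{nonzero}, and we reach the contradiction
\[
1\le\|j(v)q(y)j(\mu)j(\zeta)\|\le\|h^{1/2}j(\mu)\|<1.
\]

$(2)\Rightarrow(1)$: Fix nonzero $v,w\in A$. There are finitely
many words $y_i,y_i'$ with
\[
\Big\|j(w)-\sum_iq(y_i')j(v)q(y_i)\Big\|<\tfrac12.
\]
By moving scalars from $y_i'$ to $y_i$ we may assume that
$\sum_i\|y_i'\|<\frac12$. Let $W=\{y_i\}$, and suppose that
$\|\mu\|\le1\le\|w\mu\|$. Then
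$\sum_i\|y_i'\|\,\|j(v)q(y_i)j(\mu)\|>\frac12$. So for some $i$ the
word $t(v)y_it(\mu)$ has norm greater than $1$. Hence there is a
unit vector $\zeta$ with $\|v\,y_i(\mu\zeta)\|\ge1$.

$(2)\Rightarrow(3)$: Let $I$ be the ideal generated by some
$d\in D$ of norm $1$. Lemma~\ref{vectors}, with $\eps=1/4$, gives a
vector $\tau$ with $\|\tau\|\ge1/2$ such that $j(\tau)$ has norm at
most $1/4$ in $B/I$. Evaluating at $\langle\tau,\tau\rangle$ shows
that the homomorphism $A\to B/I$ is not isometric. So it is not
injective, and~(2) gives $I=B$.

$(3)\Rightarrow(2)$: This holds because $j(A)\subseteq D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{thmcof}, $X$ is cofinal if and only if $\Oo_X$ is
gauge-simple. When this is so, Theorem~\ref{thmap} shows that $X$
is aperiodic if and only if $\Oo_X$ is prime. This proves~(2). A
simple algebra is prime and gauge-simple, and for tame $G$ the
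converse holds by Theorem~\ref{thmap}. This proves~(1).
\end{proof}

\appendix
\section{Special cases}\label{app}

Here we work out our conditions for two classes of product systems,
and use the second class to test the hypothesis of tameness.

\subsection{Finitely aligned $k$-graphs}

Let $\Lambda$ be a finitely aligned $k$-graph; we follow the
notation of \cite{LS}. Its product system $X$ over $\N^k$ has
coefficient algebra $c_0(\Lambda^0)$. The fibre $X_p$ is densely
spanned by vectors $\delta_\lambda$, $\lambda\in\Lambda^p$. These
are mutually orthogonal, and
$\langle\delta_\lambda,\delta_\lambda\rangle=\delta_{s(\lambda)}$.
The product $\delta_\lambda\delta_\mu$ is $\delta_{\lambda\mu}$ if
$s(\lambda)=r(\mu)$, and is zero otherwise. By
\cite[Proposition~5.4]{SY} and \cite[Section~4.1]{Seh1}, we may
identify $\Oo_X$ with $C^*(\Lambda)$ so that
$j(\delta_\lambda)=s_\lambda$. The next result therefore shows that
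Theorem~\ref{main} contains \cite[Theorem~3.4]{LS}.

\begin{prop}
The product system $X$ is aperiodic if and only if $\Lambda$ is
aperiodic, and it is cofinal if and only if $\Lambda$ is cofinal.
\end{prop}
\begin{proof}
Suppose that $\Lambda$ is aperiodic. It suffices to check
Definition~\ref{defap} for finitely supported $\xi$ and $\eta$.
Choose a vertex $u$ with $\|\xi\delta_u\|=\|\xi\|$. Applying
aperiodicity repeatedly, as in \cite[Lemma~4.4]{LS}, we find
$\tau\in u\Lambda$ such that $\MCE(\alpha\tau,\beta\tau)=\emptyset$
for all $\alpha,\beta\in\Lambda u$ in the supports of $\xi$ and
$\eta$ respectively. For the single vector $\delta_\tau$ we have
$\|\xi\delta_\tau\|=\|\xi\|$, and the left side of~\eqref{ap}
vanishes.

Suppose that $\Lambda$ is not aperiodic. By
\cite[Proposition~3.6 and Lemma~4.3]{LS}, there are paths
$\alpha,\beta$ with the same source and different degrees such that
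$\alpha x=\beta x$ for all $x\in s(\alpha)\partial\Lambda$. So the
representation $\pi_S$ of $C^*(\Lambda)$ on
$\ell^2(\partial\Lambda)$, which is faithful on $c_0(\Lambda^0)$,
satisfies $\pi_S(s_\alpha)=\pi_S(s_\beta)$. For any family $\tau$
of vectors, $b=\Phi_{j(\tau)}(s_\alpha^*s_\beta)$ is homogeneous.
Hence $\|b\|_\infty\ge\|\pi_S(b)\|=\|\delta_\alpha\tau\|^2$. By
Remark~\ref{remap}, $X$ is not aperiodic.

Suppose that $\Lambda$ is cofinal, and fix vertices $v,w$. There is
a finite exhaustive set $F\subseteq w\Lambda$ such that $s_\alpha$
lies in the ideal generated by $s_v$ for each $\alpha\in F$. Since
$\prod_{\alpha\in F}(s_w-s_\alpha s_\alpha^*)=0$, that ideal
contains $s_w$. So condition~(2) of Theorem~\ref{thmcof} holds, and
$X$ is cofinal.

Finally, suppose that $X$ is cofinal, and fix vertices $v,w$. The
elements $s_\lambda s_\alpha^*$ with $s(\lambda)=s(\alpha)$ span a
dense subspace of $C^*(\Lambda)$. So the proof of
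Theorem~\ref{thmcof} shows that the set $W$ for $\delta_v$ and
$\delta_w$ can be chosen to consist of multiples of words
$t(\delta_\lambda)t(\delta_\alpha)^*$ with $s(\lambda)=s(\alpha)$.
Let $F$ be the set of those $\alpha\in w\Lambda$ which occur in
such a word with $r(\lambda)=v$. Then
$v\Lambda s(\alpha)\ne\emptyset$ for $\alpha\in F$. Taking
$\mu=\delta_\nu$ with $\nu\in w\Lambda$ in Definition~\ref{defcof}
shows that $F$ is exhaustive.
\end{proof}

\subsection{Monoids}

Let $X$ be the trivial product system over $P$, with $X_p=\C$ for
all $p$. Then $\Oo_X$ is the boundary quotient of the reduced
semigroup $C^*$-algebra of $P$ \cite{Seh2}. If $P=G$ it is
$C^*_r(G)$.

\begin{prop}\label{monoid}
The trivial product system is cofinal. It is aperiodic if and only
if, for all distinct $m,n\in P$, at least one of the following
holds:
\begin{enumerate}
\item[(i)] $mpP\cap npP=\emptyset$ for some $p\in P$;
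\item[(ii)] the set $\{p^{-1}m^{-1}np:p\in P\}$ is infinite.
\end{enumerate}
For a submonoid of a tame group, this condition is therefore
equivalent to simplicity of the boundary quotient.
\end{prop}
\begin{proof}
Cofinality follows from Theorem~\ref{thmcof} because $A=\C$. For
aperiodicity we may take $\xi$, $\eta$, $\zeta$ and $\zeta'$ to be
the basis vectors of degrees $m$, $n$, $l$ and $l'$. Give each
member $\tau_i\in X_{p_i}$ of a family $\tau$ the weight
$|\tau_i|^2$. The total weight is $\|\tau\|^2=\|\xi\tau\|^2$, and
the left side of~\eqref{ap} is the weight of those $i$ for which
$p_i^{-1}m^{-1}np_i=l'l^{-1}$.

In case~(i), put all the weight on $p$. In case~(ii), distribute it
equally over many elements $p_i$ which give distinct conjugates. If
both conditions fail, then there are finitely many conjugates, say
$N$, and each has the form $l'l^{-1}$ with $l,l'\in P$. One of them
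carries at least $1/N$ of the weight, so $X$ is not aperiodic.
\end{proof}

\subsection{The hypothesis on the group}

Say that \emph{the criterion holds over} a group $Q$ if, for every
product system $X$ over every submonoid of $Q$, the algebra $\Oo_X$
is simple exactly when $X$ is aperiodic and cofinal. By a
\emph{section} of $G$ we mean here a quotient of a subgroup of $G$
by an amenable normal subgroup.

\begin{prop}\label{sharp}
If the criterion holds over every section of $G$, then every
amenable subgroup of $G$ lies in the FC-hypercentre of its
normaliser. If $G$ is amenable, or if all its amenable subgroups
are finitely generated, then the criterion holds over every section
of $G$ if and only if $G$ is tame.
\end{prop}
\begin{proof}
Let $L$ be an amenable subgroup, let $R=N_G(L)$, and suppose that
$L\not\subseteq\FCH(R)$. The group $\FCH(R)$ is amenable, so
$Q=R/\FCH(R)$ is a section. Every nontrivial conjugacy class of $Q$
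is infinite. By Proposition~\ref{monoid}, the trivial product
system over $Q$ is aperiodic and cofinal. But the image of $L$ is a
nontrivial amenable normal subgroup of $Q$, so $C^*_r(Q)$ is not
simple \cite{PS}. This proves the first statement.

Suppose that the criterion holds over every section. If $G$ is
amenable, the first statement shows that $G$ is FC-hypercentral. If
its amenable subgroups are finitely generated, they form a family
satisfying (T1)--(T3). In both cases $G$ is tame.

Conversely, suppose that $G$ is tame. By (T1) and (T3), its
amenable subgroups are FC-hypercentral. If $G$ is amenable, all its
sections are therefore FC-hypercentral. Suppose instead that the
amenable subgroups of $G$ are finitely generated. Finitely
generated FC-hypercentral groups are virtually nilpotent
\cite{McL}, and each amenable subgroup of a section is a quotient
of an amenable subgroup of $G$. So the amenable subgroups of every
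section are finitely generated and virtually nilpotent. In both
cases Proposition~\ref{examples} and Theorem~\ref{main} apply to
every section.
\end{proof}

In particular, the criterion fails over $\Z^2\rtimes\Z$ when $\Z$
acts by a hyperbolic matrix. So in Proposition~\ref{examples} the
word ``nilpotent'' cannot be replaced by ``polycyclic''.

\end{document}
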